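# The splitting problem for surface braid groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every closed surface and all $n,m$, we determine when $m$ new points can be added continuously to an unordered configuration of $n$ points. This completes the solution of the splitting problem of Gonçalves and Guaschi for the generalised Fadell–Neuwirth sequence. The main step is a rigidity theorem: once two points move on a hyperbolic surface, orientable or not, every way of adding points is a cabling, even over a finite-index subgroup. As a further consequence, the Birman exact sequence does not virtually split in genus three, the last open genus.

## 1. Introduction

Let $M$ be a closed connected surface. Write $B_n(M)$ and $P_n(M)$ for its braid and pure braid groups, and $B_{n,m}(M)\le B_{n+m}(M)$ for the preimage of $S_n\times S_m$. Forgetting $m$ strands gives the generalised Fadell–Neuwirth sequence
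$$1\to B_m(M\setminus\{x_1,\dots,x_n\})\to B_{n,m}(M)\to B_n(M)\to 1. \tag{1}$$
Here $m\ge1$, and $n\ge3$ for $S^2$, $n\ge2$ for $\mathbb RP^2$, and $n\ge1$ otherwise. The sequence splits exactly when $m$ distinct new points can be chosen continuously as a function of $n$ given points. The problem of deciding when this happens is a stated motivation for the study of the lower central and derived series of $B_n(\mathbb RP^2)$ in [GG3].

### Previous results

The analogous problem for pure braid groups was solved in [GG2]. For (1), the following was known.

* **Sphere.** Gonçalves and Guaschi [GG1] settled $n=3$ and found necessary congruences for $n\ge4$. Chen and Salter [CS1] settled $n\ge6$ and constructed sections for $n=4$. They left $n=5$ open.
* **Projective plane.** Makri [M1] proved that (1) splits for $n=2$. For $n\ge3$ she showed that splitting forces $m\equiv0$ or $(n-1)^2 \pmod{n(n-1)}$. She constructed sections for $m=2n(n-1)$ and for multiples of $n(2n-1)(2n-2)$.
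* **Torus and Klein bottle.** Gonçalves, Guaschi and Pereiro [GGP] proved that (1) splits if and only if $n$ divides $m$.
* **Negative Euler characteristic.** The sequence splits for $n=1$ [GG2, M2]. In orientable genus $g$ with $n\ge2$, Makri [M2] showed that splitting forces $n+2g-2$ to divide $m$.

### New results

**Theorem A.** *The sequence (1) splits exactly in the following cases.*

| Surface | $n$ | Condition |
|---|---|---|
| $S^2$ | $3$ | $m\equiv0,2\pmod 3$ |
| $S^2$ | $4$ | $m\equiv0,6,16,22\pmod{24}$ |
| $S^2$ | $\ge5$ | $n(n-1)(n-2)$ divides $m$ |
| $\mathbb RP^2$ | $2$ | always |
| $\mathbb RP^2$ | $\ge3$ | $2n(n-1)$ divides $m$ |
| $\chi(M)=0$ | $\ge1$ | $n$ divides $m$ |
| $\chi(M)<0$ | $1$ | always |
| $\chi(M)<0$ | $\ge2$ | never |

The new cases are $\mathbb RP^2$ with $n\ge3$, every surface with $\chi(M)<0$ and $n\ge2$, and $S^2$ with $n=5$.

Theorem A rests on a structural result. A *surface* will mean a closed connected surface with finitely many punctures, possibly none and possibly non-orientable. It is *hyperbolic* if $\chi<0$. Let $\operatorname{Mod}(W)$ be the group of isotopy classes of homeomorphisms of $W$. For a finite set $Y\subset W$, let $\operatorname{Mod}(W,Y)$ be the corresponding group for homeomorphisms preserving $Y$. A *section over* $\Gamma\le\operatorname{Mod}(W)$ is a homomorphism $\Gamma\to\operatorname{Mod}(W,Y)$ that becomes the inclusion when $Y$ is forgotten.

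**Theorem B (every section is a cabling).** *Let $\Sigma$ be a hyperbolic surface and $W=\Sigma\setminus\{x_1,x_2\}$. Let $\Gamma\le\operatorname{Mod}(W)$ contain a finite-index subgroup of $P_2(\Sigma)$, and let $s:\Gamma\to\operatorname{Mod}(W,Y)$ be a section. Then $Y$ lies in a union of disjoint once-punctured discs of $W$ which $s(\Gamma)$ preserves up to isotopy relative to $Y$.*

So the new points cluster around the old points and the punctures. Theorem B applies to all finite-index subgroups of $B_n(\Sigma)$ for $n\ge2$. It also applies to the images of $B_n(S^2)$ for $n\ge5$ and of $B_n(\mathbb RP^2)$ for $n\ge4$ in the mapping class groups. It fails for four points on the sphere (§6.1). For one new point over the whole pure braid group of the plane or sphere, it is due to Chen [C]. We do not classify the possible braiding inside the discs.

**Theorem C.**

1. *If $M$ is closed, $\chi(M)<0$ and $n\ge2$, then $P_{n+1}(M)\to P_n(M)$ has no section over any finite-index subgroup.*
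2. *If $M$ is closed and orientable of genus $g\ge3$, then $\operatorname{Mod}(M,*)\to\operatorname{Mod}(M)$ has no section over any finite-index subgroup.*

Chen and Salter [CS2] proved (2) for $g\ge4$. Luo and Watanabe [LW] proved it for $g=3$ when the subgroup contains the Johnson kernel. In genus two the Weierstrass points give a virtual section, so (2) is sharp.

### Method

We use centralisers to constrain lifts of twists, an idea from the work of Mess, Chen and Salter (see [C, CS2]). We describe marked points by trees, as in [KLS]. The new ingredient is a dichotomy. A new point either follows $x_2$ around every loop in a certain filling family, or follows it around none of them. It cannot follow both $x_1$ and $x_2$, and if it fails to follow one of them, it is trapped near a puncture.

## 2. Preliminaries

We use standard facts about mapping class groups [FM] and groups acting on trees [S].

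### 2.1 Lifts and cusps

Give a hyperbolic surface $X$ a complete metric of finite area, and put $\pi=\pi_1X$. A nontrivial element of $\pi$ has infinite cyclic centraliser. It is either *parabolic* (peripheral) or *axial* (represented by a closed geodesic). A *cusp* is a parabolic fixed point in $\partial\mathbb H^2$. A *parabolic subgroup* is a nontrivial subgroup of $\pi$ fixing a cusp; it is infinite cyclic.

In the Birman sequence
$$1\to\pi\to\operatorname{Mod}(X,*)\to\operatorname{Mod}(X)\to1,$$
we identify $\operatorname{Mod}(X,*)$ with the group of lifts to $\mathbb H^2$ of homeomorphisms of $X$, two lifts being equal if they agree on $\partial\mathbb H^2$. The point-pushing subgroup is then the deck group. Similarly $P_n(X)$ embeds in the mapping class group of $X$ with $n$ points removed.

If a curve bounds a disc containing $*$ and exactly one puncture, its stabiliser in $\operatorname{Mod}(X,*)$ is the stabiliser of a cusp. Every cusp stabiliser arises in this way. A section $\Gamma\to\operatorname{Mod}(X,*)$ is *cuspidal* if its image fixes a cusp.

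### 2.2 Trees and multitwists

A *multicurve* $C$ is a nonempty family of disjoint two-sided simple closed geodesics, considered up to isotopy. The components of $X\setminus C$ are its *pieces*. We regard them as surfaces in their own right.

The vertices of the dual tree $T_C$ are the *regions* into which the preimage of $C$ cuts $\mathbb H^2$. Its edges are the *lines* of that preimage. Write $\pi_v$ and $\pi_\ell$ for the stabilisers in $\pi$ of a region and a line. Distinct edge groups intersect trivially.

Placing $*$ in a region $v$ gives a copy $C_v$ of $C$ in $X\setminus *$. The stabilisers of $v$ and of $C_v$ in $\operatorname{Mod}(X,*)$ coincide. If $v$ and $v'$ are adjacent, then $C_v$ and $C_{v'}$ differ in one curve, whose two copies cobound an annulus containing $*$.

Let $t$ be a *multitwist* along $C$, meaning a product of nonzero powers of the twists about its curves. Let $t_v$ be the same multitwist along $C_v$. It is the unique lift of $t$ commuting with $\pi_v$, and we say that it is *the identity on $v$*. If $\ell=vv'$ is an edge over a curve with exponent $e$, then $t_vt_{v'}^{-1}$ is the $e$-th power of a generator of $\pi_\ell$.

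A lift $\sigma$ of $t$ acts on $T_C$ without inversions. If it fixes $v$, then $\sigma=\gamma t_v$ for a unique $\gamma\in\pi_v$, called its *label* at $v$. It acts on geodesics in the closure of $v$ as $\gamma$ does. In particular it fixes an edge $\ell$ at $v$ if and only if $\gamma\in\pi_\ell$.

Call $\sigma$ *tame with centre $v$* if it fixes $v$ with trivial or parabolic label. The preceding remarks determine the fixed set of $\sigma$ in $T_C$:

* if the label at $v$ is trivial, it is the star of $v$;
* if the label at $v$ is parabolic, it is $\{v\}$;
* if $\sigma$ is not tame, it is empty, a vertex or an edge.

So the centre is unique, and every element commuting with $\sigma$ fixes it. Also, a closed geodesic crossing $C$ has infinite orbit under $t$. Otherwise a lift of a power of $t$ would fix its axis in $T_C$ pointwise.

### 2.3 Aperiodic groups

Call $G\le\operatorname{Mod}(X)$ *aperiodic* if every closed geodesic, simple or not, has infinite $G$-orbit. This property passes to finite-index subgroups.

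A *collar* in a hyperbolic surface $\Sigma$ is a subsurface $A$ that is a once-punctured disc, a Möbius band, or an annulus with nonseparating core. Its complement is connected and has Euler characteristic $\chi(\Sigma)$.

Let $\tau_A$ be the twist about $\partial A$, or the product of opposite twists about the two boundary curves if $A$ is an annulus. Either direction may be chosen. It is trivial in $\operatorname{Mod}(\Sigma)$. If $A$ contains marked points, $\tau_A$ is the braid rotating them once around, parallel to the boundary.

Put $S=\Sigma\setminus x_1$. Let $\mathcal C$ be the set of multicurves $\partial A\subset S$, where $A$ is a collar with $x_1$ in its interior. Each cuts $S$ into two hyperbolic pieces.

**Lemma 2.1.**

(a) *Every closed geodesic of $S$ crosses a member of $\mathcal C$.*

(b) *Any two lines over curves of $\mathcal C$ are joined by a finite chain of such lines, each crossing the next.*

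(c) *The point-pushing group $\pi_1\Sigma\le\operatorname{Mod}(S)$ is aperiodic.*

*Proof.* The subsurface filled by $\mathcal C$ is filled by finitely many members, and it is invariant under $\operatorname{Mod}(S)$. If it were proper, its boundary would give a simple closed geodesic with finite orbit. But $\chi(S)\le-2$, so every simple closed geodesic is crossed by a two-sided one and has infinite orbit.

Thus finitely many members of $\mathcal C$ cut $S$ into discs and once-punctured discs. This proves (a). The preimage of their union in $\mathbb H^2$ is connected, which proves (b). Each $\tau_A$ is a point-push, so (a) implies (c). ∎

**Lemma 2.2.** *Let $G\le\operatorname{Mod}(X)$ be aperiodic.*

(a) *No $\pi$-orbit of pairs of distinct cusps has finite $G$-orbit. In particular, a subgroup of $\operatorname{Mod}(X,*)$ with image $G$ fixes at most one cusp.*

(b) *If $H\le\pi$ is finitely generated and its conjugacy class has finite $G$-orbit, then $H$ is trivial, parabolic or of finite index.*

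(c) *If $\Lambda\le\operatorname{Mod}(X,*)$ has image $G$ and is not aperiodic on $X\setminus *$, then a finite-index subgroup of $\Lambda$ fixes a cusp of $X$.*

*Proof.* (a) Let $p,q$ generate the stabilisers of the two cusps. For large $j$ the element $p^jq^j$ is axial, and its conjugacy class would have finite orbit.

(b) Otherwise the convex core of $\mathbb H^2/H$ has a finite nonempty set of closed boundary geodesics. (If $H$ is cyclic, take the core itself.) Their images in $X$ have finite orbits.

(c) There is a finite nonempty $\Lambda$-invariant set of closed geodesics in $X\setminus *$. It cannot fill, since $\Lambda$ is infinite. The boundary of the subsurface it fills gives a simple closed geodesic $c$ with finite orbit. As $G$ is aperiodic, $c$ becomes trivial or peripheral in $X$. Hence $c$ bounds a disc containing $*$ and exactly one puncture. ∎

**Lemma 2.3.** *Let $\Gamma\le\operatorname{Mod}(X,*)$ have aperiodic image in $\operatorname{Mod}(X)$, and suppose $K=\Gamma\cap\pi$ has finite index in $\pi$. Let $\Gamma$ act on a tree without inversions, with every edge stabiliser in $K$ trivial or parabolic. Then $K$ fixes a vertex.*

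*Proof.* Suppose not. Since $K$ is finitely generated, it has a unique minimal invariant subtree, with finite quotient. This subtree is $\Gamma$-invariant, and we restrict to it.

The edge groups are finitely generated, so the vertex groups $K_v$ are too. They have infinite index, and their conjugacy classes have finite $\Gamma$-orbits. By Lemma 2.2(b) they are trivial or parabolic.

If all are trivial, $K$ acts freely and cocompactly. There are then finitely many conjugacy classes of each translation length. This contradicts aperiodicity.

Otherwise, mark each vertex with $K_v\ne1$ by the cusp that $K_v$ fixes. Since $K$ fixes no cusp, different marks occur. So there is a segment with differently marked endpoints and unmarked interior. Unmarked vertices have finite valence, so such segments of a given length form finitely many $K$-orbits. Their pairs of marks contradict Lemma 2.2(a). ∎

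### 2.4 Mobile pieces and averaging

Let $s:\Gamma\to\operatorname{Mod}(X,*)$ be a section, and let $t\in\Gamma$ be a multitwist along $C$. A piece $L$ is *mobile for $t$* if some subgroup $Z\le\Gamma$ commutes with $t$, preserves $L$, and induces an aperiodic group on $L$.

**Lemma 2.4.** *Let $L$ be mobile for $t$, and let $v$ be a region over $L$.*

(a) *If $s(t)$ has a translation axis in $T_C$, the axis avoids $v$.*

(b) *If $s(t)$ fixes $v$, its label there is trivial or peripheral in $L$.*

(c) *If $s(t)$ commutes with a nontrivial $\gamma\in\pi_v$ that is not peripheral in $L$, then $s(t)=t_v$.*

*Proof.* (a) The group $s(Z)$ preserves the axis. On the edges at any vertex $u$, the element $s(t)$ acts as the deck transformation $s(t)t_u^{-1}$. Hence the pairs of consecutive edges of the axis lie in finitely many $\pi$-orbits. Edges at $v$ correspond to cusps of $L$, so such a pair at $v$ would contradict Lemma 2.2(a) for $L$.

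(b) Otherwise $v$ is the only fixed vertex of $s(t)$. Then $s(Z)$ fixes $v$, so it commutes with $t_v$ and hence with the label. This contradicts aperiodicity on $L$.

(c) The only fixed vertex of $\gamma$ is $v$, so $s(t)$ fixes $v$. Its label commutes with $\gamma$, and is therefore trivial by (b). ∎

We also use the transfer. Let $H_0$ be normal of finite index in $H$, with $h^k\in H_0$ for all $h\in H$. For a homomorphism $\theta:H_0\to\mathbb Z$, the formula
$$\bar\theta(h)=\sum_{u\in H/H_0}\theta(uh^ku^{-1}) \tag{2}$$
defines a homomorphism $H\to\mathbb Z$. It is $k$ times the composite of the transfer with $\theta$.

## 3. One new point

Fix a hyperbolic surface $\Sigma$, and put
$$S=\Sigma\setminus x_1,\qquad W=S\setminus x_2,\qquad \pi=\pi_1S,\qquad \Pi=\pi_1W,\qquad P=P_2(\Sigma).$$
The group $P\le\operatorname{Mod}(S,x_2)$ is the preimage of $\pi_1\Sigma\le\operatorname{Mod}(S)$.

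**Theorem 3.1.** *Every section $s:\Gamma\to\operatorname{Mod}(W,y)$ over a finite-index subgroup $\Gamma\le P$ is cuspidal.*

By Lemmas 2.1(c) and 2.2(a), a finite-index subgroup of $s(\Gamma)$ fixes at most one cusp. So we may replace $\Gamma$ by a finite-index subgroup whenever convenient. Assume that $\Gamma$ is normal in $P$, and choose $k\ge1$ with $g^k\in\Gamma$ for all $g\in P$. Put $K=\Gamma\cap\pi$.

Composing $s$ with forgetting $x_2$ gives
$$\rho:\Gamma\to\operatorname{Mod}(S,y)\cong\operatorname{Mod}(S,x_2).$$
The elements $g$ and $\rho(g)$ lift the same mapping class of $S$, so $\rho(K)\le\pi$. Two kinds of trees will appear. Those in the universal cover of $S$ initially record positions of $x_2$. Those in the universal cover of $W$ record positions of $y$.

Let $C=\partial A\in\mathcal C$ and $\tau=\tau_A$. For a vertex $v\in T_C$, the lift $\tau_v\in P$ is a multitwist along $C_v\subset W$. If $v$ lies over the piece $Q$ of $S\setminus C$, then $C_v$ has two pieces: $L_v=Q\setminus x_2$, and the other piece $R_v$.

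Lemma 2.1(c) gives three kinds of mobile pieces.

* **(M1)** $L_v$ is mobile for $\tau_v^k$, by pushing $x_2$ in $Q$.
* **(M2)** If $N\subset\Sigma$ is a collar containing $x_2$ but not $x_1$, then $W\setminus N$ is mobile for $\tau_N^k$, by pushing $x_1$ in $\Sigma\setminus N$.
* **(M3)** If $N\subset\Sigma$ is a disc containing $x_1$ and $x_2$, and $\tau_N$ is its boundary twist, then $W\setminus N$ is mobile for $\tau_N^k$, by pushing $N$ along orientation-preserving loops.

### Step 1. Each $s(\tau_v^k)$ is tame

Suppose that $\sigma=s(\tau_v^k)$ is not tame. Every edge of $T_{C_v}$ joins a region over $L_v$ to one over $R_v$. By (M1) and Lemma 2.4(a), $\sigma$ fixes a vertex. If this vertex lies over $L_v$, its label lies in an edge group by Lemma 2.4(b). In either case $\sigma$ fixes a region $r$ over $R_v$. This region is unique, since the fixed set is a vertex or an edge. The label $\gamma\in\Pi_r$ is axial.

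If $C$ is one curve, call it $a$. If it has two curves, name them $a,b$ so that $\gamma$ is not conjugate to a power of $b$ in $W$.

Remove disjoint Möbius bands from $Q$ to leave a connected orientable subsurface $Q_0$ containing $x_2$. Put
$$H=\pi_1Q_0\le\pi_v,\qquad Z=\langle\tau_v^k,\ K\cap H\rangle.$$
The group $s(Z)$ commutes with $\sigma$, so it fixes $r$. Each $z\in Z$ is the identity on $R_v$, so it has a unique lift $z_r$ commuting with $\Pi_r$. Writing $s(z)=\theta(z)z_r$ defines a homomorphism $\theta:Z\to\Pi_r$.

The element $\theta(\tau_v^k)=\gamma$ is central in the image of $\theta$. Hence $s(Z)$ commutes with $\gamma$, and the image is infinite cyclic. We write $\theta$ additively, as a map to $\mathbb Z$ with $\theta(\tau_v^k)\ne0$.

We now compute $\theta(\delta^k)$ for every $H$-conjugate $\delta$ of a simple peripheral loop of $Q_0$.

*Case 1: $\delta$ runs around a puncture, a removed Möbius band, or $b$.* Then $\delta=\tau_N^{\pm1}$, with $N$ as in (M2) or (M3). The mobile piece $W\setminus N$ contains $R_v$. Each of its boundary curves is either $b$ or a non-peripheral curve of $L_v$. So $\gamma$ is not peripheral in $W\setminus N$. By Lemma 2.4(c), $s(\delta^k)$ is the identity on the region containing $r$. Thus $\theta(\delta^k)=0$.

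*Case 2: $\delta$ runs around $a$.* Orient $a$ so that $\delta=\tau_v\tau_{v'}^{-1}$ for a neighbour $v'$ of $v$. The same orientation works for all $H$-conjugates, since $H$ commutes with $\tau_v$. We have $\tau_{v'}^k=\delta^{-k}\tau_v^k\in Z$. The piece $L_{v'}$ contains $R_v$, and $\gamma$ is not peripheral in it, for the same reason as in Case 1. By (M1) and Lemma 2.4(c), $\theta(\tau_{v'}^k)=0$. Thus $\theta(\delta^k)=\theta(\tau_v^k)$.

Apply (2) to $K\cap H\le H$. The resulting homomorphism $H\to\mathbb Z$ is nonzero on $a$ and zero on all other peripheral loops. But these loops, suitably oriented, sum to zero in $H_1(Q_0)$. This contradiction proves Step 1.

### Step 2. Adjacent vertices

Let $\ell=vv'$ be an edge of $T_C$, and put $\delta_\ell=\tau_v\tau_{v'}^{-1}$, a generator of $\pi_\ell$. We show that one of the following holds.

* **Passive:** $\rho(\tau_v^k)$ and $\rho(\tau_{v'}^k)$ are tame with the same centre, and $\rho(\delta_\ell^k)$ is trivial or parabolic.
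* **Active:** for some $g\in\pi$, we have $\rho(\tau_v^k)=\tau_{gv}^k$ and $\rho(\tau_{v'}^k)=\tau_{gv'}^k$. Hence $\rho(\delta_\ell^k)=g\delta_\ell^kg^{-1}$.

Let $a$ be the curve under $\ell$, and let $b$ be the other curve of $C$, if there is one. The multicurve $D=C_v\cup C_{v'}$ has pieces $R_v$, $R_{v'}$ and $N\setminus x_2$. Here $N$ is the annulus between the two copies of $a$.

The elements $\sigma=s(\tau_v^k)$ and $\sigma'=s(\tau_{v'}^k)$ commute and are tame. View their centres $U$ and $U'$ as subtrees of $T_D$. Both elements preserve both subtrees.

We claim that $U$ and $U'$ meet. If not, both elements fix the shortest edge path $e_1,\dots,e_j$ from $U$ to $U'$. Since $\sigma$ fixes the boundary line $e_1$ of $U$, its label at $U$ is trivial. Likewise the label of $\sigma'$ at $U'$ is trivial.

Across $e_1$, the label of $\sigma$ is a nontrivial element of $\Pi_{e_1}$, which preserves no geodesic other than $e_1$. Hence $j=1$. So $e_1$ bounds both $U$ and $U'$, and it must lie over $b$.

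In that case $N$ is a collar and $\delta_\ell=\tau_N^{\pm1}$. The element $s(\delta_\ell^k)=\sigma\sigma'^{-1}$ commutes with $\Pi_{e_1}$, and $b$ is not peripheral in $W\setminus N$. By (M2) and Lemma 2.4(c), $\sigma\sigma'^{-1}$ is the identity on both sides of $e_1$. But on the side of $U'$, the element $\sigma'$ is the identity and $\sigma$ is not. This proves the claim.

Every edge of $T_D$ lies over $C_v$ or $C_{v'}$, so $U\cap U'$ is a single region $w$. It is fixed by $\sigma$ and $\sigma'$. Place $y$ in $w$. Then $\sigma$ and $\sigma'$ are the multitwists along the resulting copies of $C_v$ and $C_{v'}$, multiplied by elements $p,p'\in\Pi_w$. These elements are trivial or parabolic, and they commute because $\sigma$ and $\sigma'$ do.

Now forget $x_2$. If $w$ does not lie over $N$, the two copies of $C$ become isotopic in $S\setminus y$, and $\ell$ is passive. If $w$ lies over $N$, then $p$ and $p'$ are powers of loops about $x_2$, so they become trivial. The point $y$ takes the place of $x_2$ in $N$, and $\ell$ is active.

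### Step 3. All lines are active, or all are passive

A line $\ell$ is active exactly when $\rho(\delta_\ell^k)$ is axial. So activity depends only on $\ell$, and not on the member of $\mathcal C$ used.

For $C\in\mathcal C$, let $h_C(v)$ be the centre of $\rho(\tau_v^k)$. By uniqueness of centres,
$$h_C(gv)=\rho(g)h_C(v)\qquad(g\in K).$$
By Step 2, $h_C:T_C\to T_C$ collapses passive edges and sends active edges to edges.

Let $\ell$ be active, and let $\ell'$ be a line over $C'\in\mathcal C$ that crosses it. Then $\ell'$ is an edge of the axis of $\delta_\ell^k$ in $T_{C'}$. If $\ell'$ were passive, $h_{C'}$ would shorten a fundamental segment of this axis. The translation length of $\rho(\delta_\ell^k)$ would then be smaller than that of $\delta_\ell^k$. This is impossible, since they are conjugate in $\pi$.

So $\ell'$ is active, and Lemma 2.1(b) gives the dichotomy.

### Step 4. After possibly interchanging $x_1$ and $x_2$, all lines are passive

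Suppose that all lines are active for both orderings of the two points. Let $\psi:\Gamma\to\pi_1\Sigma$ record the path of $y$ in $\Sigma$. It is the same for both orderings.

For a collar $A$ containing $x_1$, the element $\tau_A\in P$ is one of the $\tau_v$. Activity says that $\psi(\tau_A^k)$ is conjugate to the path of $x_2$ under $\tau_A^k$. Together with the symmetric statement, this gives:

(i) If $A$ contains exactly one of $x_1,x_2$, then $\psi(\tau_A^k)=1$.

(ii) If $A$ contains both, then $\psi(\tau_A^k)$ is conjugate to the $k$-th power of a boundary loop of $A$. In particular it is nontrivial.

Every puncture and every nonseparating simple closed geodesic of $\Sigma$ has a collar, and there are at least two such objects. So there are collars $A,A'$ whose boundary loops have no conjugate nontrivial powers.

Let $\Delta$ be a disc containing $x_1$ and $x_2$. Isotope $A$ and $A'$ in $\Sigma$ so that each contains $\Delta$. Then $\psi(\tau_\Delta^k)$ commutes with both $\psi(\tau_A^k)$ and $\psi(\tau_{A'}^k)$. Centralisers of nontrivial elements are cyclic, so:

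(iii) $\psi(\tau_\Delta^k)=1$ for every such disc.

Now let $A$ be a collar containing both points. The lantern relation gives, for suitable directions of twisting,
$$\tau_A=\tau_{A_1}\tau_{A_2}\tau_\Delta.$$
Here $A_i\subset A$ is a collar containing only $x_i$, and $\Delta\subset A$ is a disc containing both points. The element $\tau_A$ is central in the group $H$ generated by the three factors. By (ii), $\psi(\Gamma\cap H)$ is therefore infinite cyclic.

Apply (2) to $\psi|_{\Gamma\cap H}$. By (i) and (iii), the resulting homomorphism vanishes on the three generators of $H$. By (ii) and centrality, it does not vanish on $\tau_A$. This is a contradiction.

### Step 5. The passive case is cuspidal

Now each $h_C$ is constant, so $\rho(K)$ fixes a vertex of every $T_C$. By Lemma 2.1(a), it contains no axial element. Hence it is trivial or parabolic.

We first show that a finite-index subgroup of $\rho(\Gamma)$ fixes a cusp of $S$. If $\rho(K)$ is parabolic, this follows because $\rho(\Gamma)$ normalises it.

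If $\rho(K)=1$, then $s(K)$ lies in the point-pushing group $\pi_1(S\setminus y,x_2)$. Filling in $y$ maps $s(K)$ isomorphically to $K$. So $s(K)$ is finitely generated and non-abelian. It has infinite index, since it contains no nontrivial power of a loop about $y$. It is also normalised by $s(\Gamma)$. By Lemma 2.2(b), $\rho(\Gamma)$ is not aperiodic on $S\setminus y$, and Lemma 2.2(c) applies.

After shrinking $\Gamma$, then, $\rho(\Gamma)$ preserves a curve $c\subset S\setminus y$ bounding a disc that contains $y$ and one puncture of $S$. Regard $s(\Gamma)$ as a subgroup of $\operatorname{Mod}(S\setminus y,x_2)$. It acts on $T_c$. Call a region *inner* if it lies over the disc, and *outer* otherwise.

Filling in $y$ gives a map $\pi_1(S\setminus y)\to\pi$, which is $\Gamma$-equivariant because $s$ is a section. It sends each edge group and each inner vertex group onto a parabolic subgroup. So the stabiliser in $K$ of an edge or an inner vertex fixes a cusp of $S$.

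By Lemma 2.3, $K$ fixes a vertex $v$. It fixes no inner vertex, so $v$ is outer and unique. Hence $\Gamma$ fixes $v$, and $s(\Gamma)$ preserves the curve $c_v$. This curve bounds a disc containing $y$ and one puncture of $S$, but not $x_2$. So $s$ is cuspidal, and Theorem 3.1 is proved. ∎

## 4. Proof of Theorem B

Consider systems of discs as in the theorem in which every disc meets $Y$.

**Uniqueness.** Let $B$ and $B'$ be the boundaries of two invariant systems. The outer piece of $B$ is a copy of $W$, and $\Gamma$ is aperiodic on it. A curve of $B'$ cannot cross $B$, since its arcs in that piece would contradict Lemma 2.2(a). Nor can it be a non-peripheral curve of that piece. So each disc of $B'$ lies in a disc of $B$, up to isotopy. By symmetry the systems agree.

**Reduction.** Let $\Gamma_0\le\Gamma$ be the subgroup fixing each puncture. Let $\Gamma_1\le\Gamma\cap P$ be the subgroup fixing each point of $Y$. Then
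$$\Gamma_1\trianglelefteq\Gamma\cap P\trianglelefteq\Gamma_0\trianglelefteq\Gamma.$$
By uniqueness, an invariant system for $\Gamma_1$ is invariant under each successive group. So assume that $\Gamma$ has finite index in $P$ and fixes each point of $Y$. Put $K=\Gamma\cap\pi$ as before.

**Induction on $|Y|$.** The case $|Y|=1$ is Theorem 3.1. Write $Y=Y'\cup\{y\}$, and let $B$ bound an invariant system for $Y'$. Then $s(\Gamma)\le\operatorname{Mod}(W\setminus Y',y)$ acts on $T_B$. Forgetting $Y'$ gives a section $s_y$, which fixes a cusp $\xi$ of $W$ by Theorem 3.1.

Filling in $Y'$ identifies each outer vertex group with $\pi_1W$. It gives an equivariant map $\kappa$ from edges of $T_B$ to cusps of $W$. On the edges at one outer vertex, $\kappa$ is a bijection onto the cusps over the punctures that carry discs.

If $\Gamma$ fixes an inner vertex $v$, then $B_v$ bounds the required system.

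Suppose $\Gamma$ fixes an outer vertex $v$. If $\xi=\kappa(e)$ for an edge $e$ at $v$, then the inner endpoint of $e$ is fixed too. Otherwise $\xi$ lies over a puncture with no disc, and it supplies one more invariant disc, containing $y$, in the outer piece.

It remains to exclude the case of no fixed vertex. As $\Gamma$ is finitely generated, it then has a minimal subtree. Choose an edge $e$ in it with $\kappa(e)\ne\xi$, and collapse all edges outside the orbit of $e$. This gives a minimal $\Gamma$-tree $T$ with one orbit of edges.

The group $s_y(\Gamma_e)$ fixes two cusps, so $\Gamma_e$ is not aperiodic on $W$. Since $K$ is aperiodic on $W$, it is not contained in $\Gamma_e$. Being normal, $K$ therefore fixes no vertex of $T$. Its minimal subtree is $\Gamma$-invariant, so it equals $T$, and $K$ has finitely many orbits of edges.

Thus $K\Gamma_e$ has finite index in $\Gamma$, and $\Gamma_e$ has aperiodic image in $\operatorname{Mod}(S)$. By Lemma 2.2(c), a finite-index subgroup of $\Gamma_e$ fixes a cusp of $S$. So $K_e$ is trivial or parabolic. This contradicts Lemma 2.3. ∎

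## 5. Closed surfaces of negative Euler characteristic

Let $M$ be closed with $\chi(M)<0$. Choose a simple closed curve on which some class in $H^1(M;\mathbb Z)$ takes the value $1$. There is a retraction $r$ of $M$ onto this curve, which we identify with $\mathbb R/\mathbb Z$. The points
$$x,\quad r(x)+\tfrac1{m+1},\quad\dots,\quad r(x)+\tfrac m{m+1} \tag{3}$$
are distinct for every $x$. This recovers the known sections for $n=1$.

The stabiliser in $P_2(M)$ of the boundary of a disc containing both points is $\pi_1(UTM)$, where $UTM$ is the unit tangent bundle. The map $\pi_1(UTM)\to\pi_1M$ does not split over any finite-index subgroup, since every orientable finite cover of $M$ has nonzero Euler characteristic.

**Proof of Theorem C(1).** Suppose there is a section over a finite-index subgroup of $P_n(M)$. Apply Theorem B with $\Sigma=M\setminus\{x_3,\dots,x_n\}$. The section preserves a disc containing $y$ and one point $x_i$.

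By (3), the $i$-th projection $P_n(M)\to\pi_1M$ has a section. Restrict along it, and then forget the points $x_j$ with $j\ne i$. This splits $\pi_1(UTM)\to\pi_1M$ over a finite-index subgroup, a contradiction. ∎

A splitting of (1) sends a finite-index subgroup of $P_n(M)$ into $P_{n+m}(M)$. Forgetting all but one new point then contradicts Theorem C(1). This proves the last row of Theorem A.

**Proof of Theorem C(2).** Let $s$ be a section over a finite-index subgroup $\Gamma\le\operatorname{Mod}(M)$. Let $c$ be a nonseparating curve, and let $t$ generate the group of powers of its Dehn twist that lie in $\Gamma$. The piece $L=M\setminus c$ is $\Sigma\setminus\{x_1,x_2\}$, where $\Sigma$ is closed of genus $g-1\ge2$.

Let $Z\le\Gamma$ consist of the elements that preserve $c$ and each of its sides, and that induce an element of $P_2(\Sigma)$ on $L$. There is a central extension
$$1\to\langle t\rangle\to Z\to\bar Z\to1,$$
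with $\bar Z$ of finite index in $P_2(\Sigma)$. In particular $L$ is mobile for $t$.

We claim that $s(Z)$ fixes an edge of the tree dual to $c$. If $s(t)$ is not tame, its fixed set is an edge by Lemma 2.4(a),(b), and the claim follows.

If $s(t)$ is tame with centre $v$, then $s(t)=t_v$, since $M$ has no punctures. The group $s(Z)$ fixes $v$. Cutting along $c_v$ gives a homomorphism $Z\to\operatorname{Mod}(L,*)$ that kills $t$. It descends to a section over $\bar Z$, which is cuspidal by Theorem 3.1. The cusps of $L$ correspond to the edges at $v$, so the claim holds again.

Both endpoints of the edge are fixed, since $Z$ preserves the sides of $c$. Cutting at these two vertices gives two lifts of $Z\to P_2(\Sigma)$ to $P_3(\Sigma)$. One fixes a cusp over $x_1$, and the other fixes a cusp over $x_2$.

The stabiliser in $P_3(\Sigma)$ of a cusp over $x_i$ is a central extension of $P_2(\Sigma)$ by $\mathbb Z$. Its Euler class is, up to sign, the pullback $e_i$ of the Euler class of $T\Sigma$ under the $i$-th projection. So $e_1$ and $e_2$ both vanish in $H^2(Z;\mathbb Q)$.

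Apply (3) to $\Sigma$ with $m=1$. On the surfaces $x\mapsto(x,r(x)+\frac12)$ and $x\mapsto(r(x)+\frac12,x)$, the pair $(e_1,e_2)$ takes the values $(\chi(\Sigma),0)$ and $(0,\chi(\Sigma))$. So $e_1,e_2$ are linearly independent in $H^2(P_2(\Sigma);\mathbb Q)$, and by transfer also in $H^2(\bar Z;\mathbb Q)$. But by the Gysin sequence, the kernel of $H^2(\bar Z;\mathbb Q)\to H^2(Z;\mathbb Q)$ has dimension at most one. This is a contradiction. ∎

## 6. The sphere and the projective plane

Let $M$ be $S^2$ or $\mathbb RP^2$, with its round metric, and let $n\ge3$.

### 6.1 Existence of sections

Suppose we can choose $d$ tangent directions at each $x_i$, continuously and independently of the ordering of the points. Placing $j$ nearby points along each direction gives a section with $m=ndj$.

On $\mathbb RP^2$, let $\ell_{il}$ be the projective line through $x_i$ and $x_l$. Take the unit vectors $v$ at $x_i$ satisfying
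$$\sum_{l\ne i}2\angle(\ell_{il},v)\equiv0\pmod{2\pi}.$$
There are $d=2(n-1)$ of them, and the condition does not depend on the local orientation.

On $S^2$ we follow [CS1]. For each ordered pair $p,q$ of other old points, take the differential at $x_i$ of the Möbius map sending $(x_i,p,q)$ to $(0,1,\infty)$. The product of these differentials is positive real on exactly $d=(n-1)(n-2)$ directions.

For $n=4$ on $S^2$, the construction of [CS1] uses the elliptic double cover $E$ branched at the four points. The images of $E[4]\setminus E[2]$ and $E[6]\setminus E[2]$ are disjoint sets of $6$ and $16$ points. They do not depend on which branch point is the origin. Take neither, either or both sets, and add a multiple of $24$ points close to the old ones. This realises every $m\equiv0,6,16,22\pmod{24}$.

### 6.2 Necessity for $S^2$ with $n\ge5$ and for $\mathbb RP^2$ with $n\ge4$

Put $W=M\setminus\{x_1,\dots,x_n\}$. The kernel of $B_n(M)\to\operatorname{Mod}(W)$ is generated by the full twist, which is the unique element of order two (see [CS1, GG3]). The same holds with $n+m$ strands. So a splitting of (1) descends to a section $s:\Gamma\to\operatorname{Mod}(W,Y)$, where $\Gamma$ is the image of $B_n(M)$ and $|Y|=m$.

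In the stated ranges, $\Sigma=M\setminus\{x_3,\dots,x_n\}$ is hyperbolic, so Theorem B applies. The group $\Gamma$ is transitive on the $x_i$. Hence each $x_i$ has a disc containing exactly $q=m/n$ new points.

Let $f\in\Gamma$ be a rotation of order $d$ about $x_1$. We claim that $\langle s(f)\rangle$ acts freely on the $q$ points in the disc at $x_1$.

Suppose that $f^j\ne1$ and that $s(f^j)$ fixes such a point $y$. Forget the other new points. This gives a lift of $f^j$ to $\operatorname{Mod}(W,y)$ that has finite order and fixes a cusp over $x_1$. For an $f$-invariant hyperbolic metric, this lift is a nontrivial isometry of $\mathbb H^2$ fixing an ideal point. It preserves orientation, since $f$ preserves the local orientation at $x_1$. Such an isometry has infinite order, a contradiction.

So $d$ divides $q$. On $S^2$ there are such rotations of orders $n-1$ and $n-2$: put $x_1$ at a pole and space the other points equally on the equator, with one at the opposite pole in the second case. Therefore $n(n-1)(n-2)$ divides $m$.

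On $\mathbb RP^2$, space the other $n-1$ points equally on the polar line of $x_1$. Rotation through $\pi/(n-1)$ preserves them and has order $2(n-1)$. Therefore $2n(n-1)$ divides $m$.

### 6.3 Necessity for $\mathbb RP^2$ with $n=3$

Theorem B does not apply here, so we compare two finite subgroups. Every finite group of mapping classes of a hyperbolic surface is realised by isometries of some hyperbolic metric [K]. Two such realisations are conjugate by a homeomorphism isotopic to the identity, namely the Teichmüller map between them. For non-orientable surfaces, both facts follow by passing to the orientation double cover.

Let $H\cong S_3$ permute the homogeneous coordinates of $\mathbb RP^2$. Put $u=(1,1,1)$, let $\mathbf e_i$ be the standard basis vectors, and consider the $H$-invariant triples
$$X_\lambda=\{[\mathbf e_i-\lambda u]:i=1,2,3\},\qquad 0\le\lambda\le\tfrac13.$$
The triple $X_0$ is invariant under the octahedral group $O$ of signed permutation matrices modulo $\pm1$. The triple $X_{1/3}$ is invariant under $H'=H\times\langle\iota\rangle$, where $\iota$ is the reflection in $u^\perp$. The path $X_\lambda$ identifies $O$ and $H'$ with finite subgroups of one mapping class group, both containing $H$.

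As in §6.2, a splitting of (1) gives a section $s$ over this group. Realise $s(O)$ and $s(H')$, and conjugate the resulting actions to the linear ones. We obtain an $O$-invariant set $Y_0$ disjoint from $X_0$, and an $H'$-invariant set $Y_1$ disjoint from $X_{1/3}$. Both have $m$ points. The two realisations of $s(H)$ are conjugate, so there is an $H$-equivariant homeomorphism
$$(\mathbb RP^2,X_0,Y_0)\cong(\mathbb RP^2,X_{1/3},Y_1). \tag{4}$$

The transposition of the first two coordinates fixes one isolated point and the circle $\{[1:1:t]:t\in\mathbb R\cup\infty\}$. This circle contains $[u]$, the only point fixed by $H$. It also contains exactly one point of $X_\lambda$. These two points cut it into two open arcs.

For $\lambda=\frac13$, the involution $\iota$ exchanges the arcs, so they contain equally many points of $Y_1$. By (4), the corresponding arcs $t>1$ and $t<1$ for $\lambda=0$ contain equally many points of $Y_0$.

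The group $O$ contains the map $t\mapsto-t$, which carries $t>1$ onto $t<-1$. Hence $Y_0$ has no point on the circle with $-1\le t<1$. In particular it misses $[1:1:-1]$ and $[1:1:0]$.

The $O$-orbits of these two points have sizes $4$ and $6$. Apart from them and $X_0$, every $O$-orbit has size $12$ or $24$. So $12=2n(n-1)$ divides $m$.

### 6.4 Completion of the proof of Theorem A

Section 5 proves the two rows with $\chi(M)<0$. Sections 6.1–6.3 prove the rows for $S^2$ with $n\ge5$ and for $\mathbb RP^2$ with $n\ge3$, and give existence for $S^2$ with $n=4$.

The remaining entries are quoted. The row for $S^2$ with $n=3$ and the necessary condition for $n=4$ are in [GG1]. The row for $\mathbb RP^2$ with $n=2$ is in [M1]. The row with $\chi(M)=0$ is in [GGP]. ∎
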